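\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Ow}{O_{\mathrm{wt}}}
\renewcommand{\Re}{\mathsf{Re}\,}
\renewcommand{\Im}{\mathsf{Im}\,}
\renewcommand{\phi}{\varphi}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[$2$-flat maps]{A short proof of the Bracci--Zaitsev theorem on $2$-flat maps between strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Bracci and Zaitsev \cite{BZ}. By the work of Chern and Moser \cite{CM}, two strongly pseudoconvex domains $D,D'\subset\C^{n+1}$, $n\ge1$, are in general not locally equivalent at given boundary points $p$ and $p'$. A piece of $D$ near $p$ can nevertheless be mapped into $D'$ with $p$ going to $p'$. {\em When can such a map agree with the identity to second order in normal coordinates?}

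We recall the terminology of \cite{BZ}. Let $\J_{p,p'}(D,D')$ be the set of germs at $p$ of holomorphic maps $F\colon U\cap D\to D'$, where $U$ is a neighborhood of $p$, that extend smoothly across $p$ with $F(p)=p'$. We write $Z=(z,w)\in\C^n\times\C$ and $w=u+iv$. The variables $z,\bar z$ have weight $1$, and $u,w$ have weight $2$. A smooth function is $O(m)$, respectively $\Ow(m)$, if its Taylor series at $0$ has no terms of degree, respectively of weight, less than $m$.

\begin{Def}\label{flat}
We call $F\in\J_{p,p'}(D,D')$ {\em $2$-flat} if $F=\id+O(3)$ in some holomorphic coordinates centered at $p$ and $p'$ that put $\partial D$ and $\partial D'$ in Chern--Moser normal form.
\end{Def}

\begin{Rem}\label{conv}
Holomorphic coordinates can in general normalize a smooth hypersurface only up to a finite weight $N$. In Definition~\ref{flat} one may fix any $N\ge4$, including $N=\infty$ for real-analytic boundaries. The proof below covers all these choices. For formal coordinates and for $N\le3$, see \S\ref{amount}.
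\end{Rem}

Let $M,M'$ be real hypersurfaces through $p'$. Take a defining function $\rho'$ of $M'$, and a parametrization $\gamma(z,u)$ of $M$ such that $\gamma(0)=p'$ and $d\gamma_0$ maps $\C^n\times\{0\}$ onto the complex tangent space. Then $M$ is {\em tangent to $M'$ up to weighted order $k$} if $\rho'\circ\gamma=\Ow(k+1)$. This means that $|\rho'\circ\gamma|\le C(\|z\|^2+|u|)^{(k+1)/2}$ near $0$. Other choices of $\rho'$ and $\gamma$ change each side only by a factor bounded away from $0$ and $\infty$, so they give the same notion. The germs $(\partial D,p)$ and $(\partial D',p')$ are {\em equivalent up to weighted order $k$} if $H(\partial D)$ is tangent to $\partial D'$ in this sense for some local biholomorphism $H$ with $H(p)=p'$.

\begin{Thm}[{\cite[Theorem 1.4]{BZ}}]\label{main}
Let $D,D'\subset\C^{n+1}$ be domains with smooth boundaries, strongly pseudoconvex at $p\in\partial D$ and $p'\in\partial D'$ respectively. The set $\J_{p,p'}(D,D')$ contains a $2$-flat germ if and only if $(\partial D,p)$ and $(\partial D',p')$ are equivalent up to weighted order $5$.
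\end{Thm}

This result is related to the boundary rigidity theorems for self-maps due to Burns and Krantz \cite{BK} and Huang \cite{Hu}. Complementary results on jets of infinitesimal generators of the ball were obtained by Bracci and Shoikhet \cite{BS}. The only earlier proof of Theorem~\ref{main} that we know of is the original one. There the ``only if'' part goes through a description of the admissible second order jets \cite[Theorem 3.1]{BZ}, a type by type solution of the inequalities of weights $4$ and $5$ \cite[Lemma 3.3]{BZ}, and an appendix on polynomial inequalities. (These steps also give information on maps that are not $2$-flat, which we do not reprove.) The ``if'' part uses a three-parameter family of polynomial maps and an inspection of the terms of weights $6$, $7$ and $8$.

Our proof of the ``only if'' part determines no coefficient of $F$ and never writes down the terms of weight $5$. The defining function of $D'$ is nonnegative on $F(\partial D)$, so its weighted vanishing order there is even, and one average over spheres shows that this order is not $4$. Thus a Taylor polynomial of $F$ is itself the required equivalence. Positivity of the leading term, parity, averaging over circles and harmonicity of the quartic term all occur in \cite[Corollary A.6, Remark A.7, proof of Lemma 3.3]{BZ}. The saving comes from applying them once, to the whole function.

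For the ``if'' part we use the map
\begin{equation}\label{map}
F(Z)=\frac{Z}{1-\lambda w\,h(w)},\qquad h(w)=w+iw^2,
\end{equation}
with $\lambda>0$ large. It is obtained from the classical automorphism $Z/(1-rw)$, $r\in\R$, of the Siegel domain $v>\|z\|^2$ by replacing $r$ with $\lambda h$, where $h$ is a support function of the familiar Levi polynomial type. Its $3$-jet belongs to the family used in \cite{BZ}. The advantage of the closed form \eqref{map} is that its effect on $v-\|z\|^2$ is given by an exact identity, which replaces the expansion by weights.

The note is organized as follows. In the second section we state the existence of the normal form, which is the only result quoted in the proof, and estimate the contact order of a $2$-flat map. In the third section we study the map \eqref{map} and prove Theorem~\ref{main}. The Appendix contains two complements that the proof does not use.

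\section{Contact order for $2$-flat maps}

Put $\langle z,\zeta\rangle=\sum z_j\bar\zeta_j$ and let $\Delta$ be the Laplacian in $z$. On polynomials of a fixed bidegree, $\Delta$ is a constant multiple of the trace operator of \cite{CM}. A hypersurface $v=\|z\|^2+\phi(z,u)$ is in {\em normal form up to weight $N$} if the part of weight $\le N$ of the Taylor series of $\phi$ is
\begin{equation}\label{normal}
\sum_{j,k\ge2}\Phi_{jk}(z,\bar z,u),\qquad
\Delta\Phi_{22}=\Delta^2\Phi_{32}=\Delta^3\Phi_{33}=0,
\end{equation}
where $\Phi_{jk}$ has bidegree $(j,k)$ in $(z,\bar z)$. We write $\phi_m$ for the part of weight $m$ of $\phi$, and similarly for other functions. If $N\ge4$, then $\phi=\phi_4+\Ow(5)$, and $\phi_4$ is a harmonic polynomial in $z,\bar z$ that does not depend on $u$.

\begin{Thm}[Chern--Moser]\label{CM}
Let $M$ be a germ of a smooth strongly pseudoconvex hypersurface. Let $N$ be finite, or let $N=\infty$ and $M$ be real-analytic. Then $M$ is in normal form up to weight $N$ in suitable holomorphic coordinates. If $M$ is already in normal form up to weight $m$, where $2\le m<N$, the change of coordinates can be taken of the form $(z+\Ow(m),w+\Ow(m+1))$, and it leaves the terms of weight $\le m$ in the equation of $M$ unchanged.
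\end{Thm}

This is \cite[Theorem 2.2]{CM} together with its proof, which normalizes one weight at a time and makes no change as long as the terms are already normal. For finite $N$ one truncates the formal transformation, and for $N=\infty$ its convergence is \cite[Theorem 3.5]{CM}.

In normal coordinates, strong pseudoconvexity determines the side on which each domain lies. Near $0$ we have $D=\{\rho>0\}$ and $D'=\{\rho'>0\}$, where
\begin{equation}\label{rho}
\rho=v-\|z\|^2-\phi(z,u),\qquad \rho'=v-\|z\|^2-\phi'(z,u).
\end{equation}
We parametrize $\partial D$ by $\gamma(z,u)=(z,u+i\|z\|^2+i\phi(z,u))$.

\begin{Pro}\label{contact}
Let $\partial D$ and $\partial D'$ be in normal form up to weight $4$, and let $F\in\J_{0,0}(D,D')$ satisfy $F=\id+O(3)$. Then $\rho'\circ F\circ\gamma=\Ow(6)$.
\end{Pro}

\begin{proof}
Write $F=(z+f,w+g)$. Since $\bar\partial F$ vanishes on $D$, it vanishes to infinite order at $0$. The Taylor series of $f$ and $g$ are therefore $\sum f_{jk}(z)w^k$ and $\sum g_{jk}(z)w^k$, where $j+k\ge3$ and $f_{jk},g_{jk}$ are holomorphic and homogeneous of degree $j$. By continuity, $R:=\rho'\circ F\circ\gamma$ is nonnegative near $0$. With $f$ and $g$ evaluated at $\gamma(z,u)$, we have
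\[
R=\phi(z,u)-\phi'(z+f,u+\Re g)+\Im g-2\Re\langle f,z\rangle-\|f\|^2 .
\]
Hence $R=\Im g_{30}+R_4+\Ow(5)$, where
\begin{equation}\label{R4}
R_4=\phi_4-\phi_4'+\Im\big(g_{40}+(u+i\|z\|^2)g_{21}\big)-2\Re\langle f_{30},z\rangle .
\end{equation}
For fixed $u$, the mean of $R_4$ over every sphere $\|z\|=r$ is zero. Indeed, $\phi_4-\phi_4'$ is harmonic and vanishes at $0$, while the rotation $z\mapsto e^{i\theta}z$ multiplies $g_{40}$, $g_{21}$ and $\langle f_{30},z\rangle$ by $e^{4i\theta}$, $e^{2i\theta}$ and $e^{2i\theta}$ respectively.

Suppose that $R$ is not $\Ow(6)$, and let $R_m$ be its first nonzero part, so that $3\le m\le5$. Then
\[
R_m(z,u)=\lim_{t\to0}t^{-m}R(tz,t^2u),
\]
where the real number $t$ may have either sign. Positive $t$ give $R_m\ge0$. If $m$ is odd, negative $t$ give $R_m\le0$, and if $m=4$, then $R_m$ has zero mean on spheres. In both cases $R_m\equiv0$, a contradiction.
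\end{proof}

\section{Construction of $2$-flat maps}

In this section we regard $\phi$ and $\phi'$ as functions of $Z$ that do not depend on $v$. The ``if'' part of Theorem~\ref{main} will follow from the next statement.

\begin{Pro}\label{exist}
Let $\partial D$ and $\partial D'$ be in normal form up to weight $10$, with $\phi-\phi'=\Ow(6)$. Then, for all sufficiently large $\lambda$, the map \eqref{map} belongs to $\J_{0,0}(D,D')$.
\end{Pro}

We first record the support property of $h$.

\begin{Lem}\label{support}
If $\phi=O(4)$ and $h=w+iw^2$, then
\begin{equation}\label{peak}
\|Z\|^2\le2\,\Im h\le3|w|\qquad\text{for $Z\in D$ near $0$.}
\end{equation}
\end{Lem}

\begin{proof}
The function $2\,\Im h-\|Z\|^2=2v-3v^2+u^2-\|z\|^2$ increases with $v$ near $0$. On the graph $v=\|z\|^2+\phi$ it equals $\|z\|^2+u^2+O(4)\ge0$, so it is also nonnegative above the graph. The second inequality holds as soon as $|w|\le1/2$.
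\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
Put $q=1-\lambda wh$, so that $F=Z/q$. Since $\Im(w\bar q)=v+\lambda|w|^2\,\Im h$, we have the identity
\begin{equation}\label{identity}
|q|^2\,\rho'\circ F=\rho+\lambda|w|^2\,\Im h+(\phi-\phi')+E,
\end{equation}
where $E:=\phi'-|q|^2\,\phi'\circ F$. We compare the last two terms with $|w|^2\,\Im h$.

Monomials of degree $\le5$ have weight $\le10$. By \eqref{normal}, those occurring in $\phi$ or $\phi'$ have degree at least $4$ in $(z,\bar z)$. In particular $\phi,\phi'=O(4)$. The ones not containing $u$ have weight $\le5$ and cancel in $\phi-\phi'$. Thus $\phi-\phi'=uQ(z,\bar z)+O(6)$ with $Q$ homogeneous of degree $4$. By \eqref{peak}, on $D$ near $0$,
\begin{equation}\label{diff}
|\phi-\phi'|\le C\big(|w|+\|Z\|^2\big)\|Z\|^4\le24\,C\,|w|^2\,\Im h,
\end{equation}
where $C$ depends only on $\phi$ and $\phi'$.

Fix $\lambda\ge24C+1$. Near $0$, the quantities $|q-1|$, $\|F(Z)-Z\|$, $|\phi'|$ and $\|d\phi'\|$ are bounded by constant multiples of $|w|^2$, $|w|^2\|Z\|$, $\|Z\|^4$ and $\|Z\|^3$ respectively. Writing
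\[
E=(1-|q|^2)\,\phi'+|q|^2(\phi'-\phi'\circ F)
\]
and using the mean value theorem, we get $|E|\le C_\lambda|w|^2\|Z\|^4$. By \eqref{peak}, it follows that $|E|\le|w|^2\,\Im h$ on $D$ near $0$. Now \eqref{identity} and \eqref{diff} give $|q|^2\rho'\circ F\ge\rho>0$ there, so $F$ maps $D$ into $D'$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be $2$-flat. In the coordinates of Definition~\ref{flat}, let $H$ be the Taylor polynomial of $F$ of degree $5$. It is holomorphic and $dH_0=\id$, so it is a local biholomorphism. Since $H-F=O(6)$, Proposition~\ref{contact} gives $\rho'\circ H\circ\gamma=\Ow(6)$. Hence $H(\partial D)$, parametrized by $H\circ\gamma$, is tangent to $\partial D'$ up to weighted order $5$.

Conversely, let $H$ be an equivalence up to weighted order $5$. We may assume that $N\ge10$ in Remark~\ref{conv}, since increasing $N$ strengthens the conclusion. Choose coordinates at $p$ in which $\partial D$ is in normal form $v=\|z\|^2+\phi$ up to weight $N$, and transport them to $p'$ by $H$. The tangency then says that $\partial D'$ is a graph $v=\|z\|^2+\phi'$ with $\phi-\phi'=\rho'\circ\gamma=\Ow(6)$. In particular $\partial D'$ is in normal form up to weight $5$. By Theorem~\ref{CM}, a further change of coordinates at $p'$ puts it in normal form up to weight $N$ and preserves the relation $\phi-\phi'=\Ow(6)$. By Proposition~\ref{exist}, for large $\lambda$ the map \eqref{map} belongs to $\J_{0,0}(D,D')$. It equals $\id+O(3)$, so it is $2$-flat.
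\end{proof}

\appendix
\section{}

\subsection{Equality of the normal forms}
The proof in \cite{BZ} also shows that $\phi_4=\phi_4'$ and $\phi_5=\phi_5'$ in the coordinates of Definition~\ref{flat}, when $N\ge5$. This can be read off from Proposition~\ref{contact}. First, $R_3=0$ gives $g_{30}=0$. In \eqref{R4}, the coefficient of $u$ gives $g_{21}=0$. The bidegrees $(4,0)$, $(3,1)$, $(2,2)$ then give $g_{40}=0$, $f_{30}=0$, $\phi_4=\phi_4'$. Consequently, with $w=u+i\|z\|^2$,
\[
0=R_5=\phi_5-\phi_5'+\Im(g_{50}+wg_{31}+w^2g_{12})-2\Re\langle f_{40}+wf_{21},z\rangle .
\]
The coefficient of $u^2$ gives $g_{12}=0$, that of $u$ then gives $f_{21}=0$, and the bidegrees $(3,2)$ and $(2,3)$ give $\phi_5=\phi_5'$.

\subsection{The amount of normalization}\label{amount}
Theorem~\ref{main} remains true if Definition~\ref{flat} is read with formal coordinates normalizing all weights. Indeed, such coordinates can be truncated. In the other direction, the construction behind Theorem~\ref{CM} completes a normalization up to weight $10$ to a formal one by a change of the form $\id+O(3)$.

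On the other hand, the bound $N\ge4$ cannot be lowered, so \cite[Remark 1.3]{BZ} should not be read as allowing $N=2$ here. To see this, put any $\partial D$ and $\partial D'$ in normal form up to weight $10$, and replace $h$ in \eqref{map} by the constant $i$. Identity \eqref{identity} still holds. On $D$ near $0$ we have $\|Z\|^2\le3|w|$, and hence $|\phi-\phi'|\le C|w|^2$ and $|E|\le C_\lambda|w|^3$. Therefore $F=Z/(1-i\lambda w)$ belongs to $\J_{0,0}(D,D')$ for large $\lambda$. In the coordinates $F^{-1}$ at $p'$, this germ is the identity and $\partial D'$ has the form $v=\|z\|^2+\Ow(4)$. With $N\le3$, then, $2$-flat germs would always exist. But for $n\ge2$, a normal form with $\phi_4\ne0$ is not equivalent to the quadric $v=\|z\|^2$ even up to weighted order $4$ (see \cite{CM}).

\end{document}
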